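# Inversion arrangements and Bruhat intervals: the equality case in all simply laced types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hultman, Linusson, Shareshian and Sjöstrand proved that the inversion arrangement of an element $w$ of a finite Coxeter group has at most $|[e,w]|$ regions. For symmetric groups they characterized equality by four forbidden patterns, and Woo later treated type $B$. We determine the equality case in all types $A$, $D$, $E$. Equality holds exactly when $w$ avoids eleven explicit patterns, and exactly when $[e,w]$ is an intersection of products of two maximal standard parabolic subgroups. Consequently, one finite list of patterns of rank at most $6$ governs equality in all finite Coxeter groups, and the bound $6$ is sharp. We also show that the poset $[e,w]$ determines the intersection lattice of the arrangement. No computer calculation is used in our arguments.

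## 1. Introduction

Let $W$ be a finite Coxeter group with root system $\Phi$, simple roots $\alpha_i$ and simple reflections $s_i$. An *inversion* of $w\in W$ is a root $\delta>0$ with $w\delta<0$. Let $\mathrm{re}(w)$ be the number of regions of the arrangement of hyperplanes orthogonal to the inversions of $w$. Let $\mathrm{br}(w)$ be the size of the Bruhat interval $[e,w]$.

### Previous results

Proving a conjecture of Postnikov, Hultman, Linusson, Shareshian and Sjöstrand [HLSS] showed that $\mathrm{re}(w)\le \mathrm{br}(w)$. They also showed that, in type $A$, equality holds if and only if $w$ avoids $4231$, $35142$, $42513$ and $351624$. These are the permutations "defined by inclusions" of Gasharov and Reiner [GR]. Following Woo, we call $w$ *Hultman* if $\mathrm{re}(w)=\mathrm{br}(w)$.

Hultman [H] characterized these elements in every finite Coxeter group by a condition on the distances from all $u\le w$ to $w$ in the Bruhat graph. Woo [W] characterized them in type $B$ by 31 Billey–Postnikov patterns of rank at most $5$. He posed the problem of extending this to type $D$ and to all finite reflection groups. To my knowledge, no pattern characterization was known in types $D$ or $E$, nor was it known that finitely many patterns suffice in general.

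### Patterns

We use patterns in the sense of [BP]. A *parabolic subgroup* $P$ is generated by the reflections in $\Phi_P=\Phi\cap U$, where $U$ is a subspace spanned by roots. Its positive roots are those of $\Phi$ that lie in $U$. There is a unique $w_P\in P$ whose inversions are the inversions of $w$ in $U$. We say that $w$ *contains* an element $\pi$ of a Coxeter group $W'$ if, for some $P$, an isomorphism of Coxeter systems $W'\to P$ sends $\pi$ to $w_P$. Patterns are thus taken up to diagram automorphisms. For example, $35142$ and $42513$ are the same pattern.

In type $A$ the simple roots are $\varepsilon_{i+1}-\varepsilon_i$. In type $D$ there is also $\varepsilon_1+\varepsilon_2$. We write elements as $w(1)w(2)\cdots$, with $\bar k=-k$. For $i<j$, the root $\varepsilon_j-\varepsilon_i$ is an inversion when $w(i)>w(j)$, and $\varepsilon_j+\varepsilon_i$ is an inversion when $w(i)+w(j)<0$. The eleven patterns are as follows.

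| Family | Type | Patterns |
|---|---|---|
| I | $A_3,\ A_4,\ A_5$ | $4231,\quad 35142,\quad 351624$ |
| I | $D_5,\ D_6$ | $\bar15\bar342,\quad \bar15\bar3624$ |
| II | $D_4$ | $\bar123\bar4,\quad 1\bar23\bar4,\quad 2\bar13\bar4$ |
| II | $D_5$ | $\bar125\bar43,\quad 1\bar25\bar43,\quad 2\bar15\bar43$ |

### New results

Let $W_{(i)}$ be the subgroup generated by all simple reflections other than $s_i$. Sums of roots may be empty and may have repeated terms.

**Theorem 1.** Let $W$ be finite and simply laced. For $w\in W$ the following are equivalent.

- **(a)** $\mathrm{re}(w)=\mathrm{br}(w)$.
- **(b)** $w$ avoids the eleven patterns above.
- **(c)** Whenever $w^{-1}\alpha_i-\alpha_j$ is a sum of inversions of $w$, we have $w\in W_{(i)}W_{(j)}$.
- **(d)** $[e,w]$ is the intersection of a possibly empty family of sets $W_{(i)}W_{(j)}$.

In particular, $E_6$, $E_7$ and $E_8$ contribute no patterns of their own. In type $A$, condition (d) says that $w$ is defined by inclusions. By Lemma 5 below, (d) is equivalent to saying that every minimal element of $W\setminus[e,w]$ has a unique reduced word. Woo [W] suggested a principle of this kind.

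**Theorem 2.** An element $w$ of any finite Coxeter group is Hultman if and only if $w_P$ is Hultman for every irreducible parabolic subgroup $P$ of rank at most $6$. The bound $6$ cannot be lowered. A single finite list of forbidden patterns characterizes the Hultman elements of all finite Coxeter groups.

Theorem 1 and [W] make this list explicit except for its members of types $F_4$, $H_3$ and $H_4$, which I do not enumerate.

The last result answers Open Problem 10.5 of [HLSS].

**Theorem 3.** Let $w$ and $w'$ be elements of finite Coxeter groups. If $[e,w]\cong[e,w']$ as posets, then their inversion arrangements have isomorphic intersection lattices.

The proof of Theorem 1 uses a root-theoretic analogue of Fulton's essential set [F]. The idea of extracting a pattern from an essential condition that is not an inclusion comes from [GR].

## 2. Preliminaries

In this section $W$ is any finite Coxeter group, acting on the span $V$ of its roots. We use the subword and lifting properties of Bruhat order freely [BB]. The *Bruhat graph* has an edge $u\to us_\xi$ whenever $\xi>0$ and $u\xi>0$.

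We need the following standard facts about patterns [BP, BiB]. We have $w=w^Pw_P$, where $w^P$ depends only on $wP$ and sends the positive roots of $P$ to positive roots. The map $u\mapsto u_P$ identifies the Bruhat graph induced on $wP$ with the Bruhat graph of $P$. Hence, for $u\in wP$,
$$u_P\le w_P \text{ in } P\quad\Longrightarrow\quad u\le w. \tag{1}$$
Also $(w_P)_Q=w_Q$ for $Q\subseteq P$.

Put $M(g)=(g-1)V$. By Carter [C], $\dim M(g)$ is the least number of reflections with product $g$. Moreover, for a product $g$ of reflections in linearly independent roots, $M(g)$ is the span of those roots. It follows that the roots in any shortest factorization of $g$ span $M(g)$, so $g$ lies in the parabolic subgroup defined by $M(g)$. It also follows that, for a root $\xi$,
$$\dim M(gs_\xi)=\begin{cases}\dim M(g)-1&\text{if }\xi\in M(g),\\ \dim M(g)+1&\text{otherwise.}\end{cases}\tag{2}$$

**Hultman's criterion** [H, Theorem 3.2]. *The element $w$ is Hultman if and only if, for every $u\le w$, the Bruhat graph has a directed path from $u$ to $w$ of length $\dim M(w^{-1}u)$.*

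Part (ii) of the next lemma appears in [W], and part (iii) is the test used in [HLSS].

**Lemma 4.**

- (i) $w$ is Hultman if and only if $u_P\le w_P$ for every parabolic subgroup $P$ and every $u\in wP$ with $u\le w$.
- (ii) If $w$ is Hultman, so is every $w_P$.
- (iii) If $w$ is Hultman and $u\le w$, then $M(w^{-1}u)$ is spanned by inversions of $w$.

*Proof.* (i) The roots along a path from $u$ to $w$ of length $\dim M(w^{-1}u)$ lie in $M(w^{-1}u)$. If $u\in wP$, such a path therefore stays in $wP$. This proves necessity.

Conversely, let $u<w$ and let $P$ be defined by $M(w^{-1}u)$. Since $u_P<w_P$, there is a root $\xi\in M(w^{-1}u)$ with $u\to us_\xi\le w$. By (2) and induction on $\dim M(w^{-1}u)$, Hultman's criterion holds.

(ii) Let $Q\subseteq P$ and $v\in w_PQ$ with $v\le w_P$. Then $w^Pv\le w$ by (1). So (i) gives $v_Q\le w_Q$. Now apply (i) in $P$.

(iii) Let $m=\dim M(w^{-1}u)$. Hultman's criterion and the strong exchange property show that $u$ is obtained by deleting $m$ letters from a reduced word for $w$. So $w^{-1}u$ is a product of $m$ reflections in inversions of $w$. These inversions span $M(w^{-1}u)$. ∎

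## 3. Path elements and stars

In Sections 3–6, $\Phi$ is simply laced, possibly reducible, and all roots have squared length $2$. Roots $\xi\ne\pm\eta$ have inner product $0$ or $\pm1$, and $\xi+\eta$ is a root exactly when the product is $-1$.

Write $\xi\le\eta$ if $\eta-\xi$ is a sum of positive roots. Let $\omega_i$ be the fundamental weights, so that $(\omega_i,\xi)$ is the coefficient of $\alpha_i$ in $\xi$. The *support* of a root is the set of $i$ for which this coefficient is nonzero. It is connected in the Dynkin diagram.

### Path elements

The Dynkin diagram is a forest. If $i=k_0,k_1,\dots,k_m=j$ is the path from $i$ to $j$, we call $\pi_{ij}=s_{k_0}\cdots s_{k_m}$ a *path element*. These are exactly the nonidentity elements with a unique reduced word. Thus, if $\pi_{ij}\le u$, this word is a subword of every word for $u$.

Put $m_{ij}(u)=(\omega_i,\omega_j-u\omega_j)$. Then
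$$m_{ij}(us_\xi)=m_{ij}(u)+(\omega_i,u\xi)(\omega_j,\xi).\tag{3}$$
So $m_{ij}$ is weakly increasing in Bruhat order, and is nonnegative.

**Lemma 5.** The following are equivalent.

1. $i$ and $j$ lie in the same component of the diagram, and $\pi_{ij}\le u$.
2. There is a root $\beta$ with $\alpha_j\le\beta$ and $\alpha_i\le-u\beta$.
3. $m_{ij}(u)>0$.
4. $u\notin W_{(i)}W_{(j)}$.

*Proof.* Condition 2 implies 3, because (3) gives $m_{ij}(u)>m_{ij}(us_\beta)\ge0$. Condition 3 implies 4, because $W_{(k)}$ fixes $\omega_k$. Condition 1 implies 4, because a word without $s_i$ followed by a word without $s_j$ has no subword beginning with $s_i$ and ending with $s_j$.

Assume 4. Write $u=xdy$, with $x\in W_{(i)}$, $y\in W_{(j)}$ and $d$ minimal in its double coset. Then $e\ne d\le u$. The only left descent of $d$ is $s_i$, and its only right descent is $s_j$.

The positive root $-d\alpha_j$ is an inversion of $d^{-1}$. Since $d^{-1}$ has no inversions among the roots of $W_{(i)}$, the support of $-d\alpha_j$ contains $i$. Hence $\beta=y^{-1}\alpha_j$ satisfies 2.

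In a reduced word for $d$, every letter but the last is followed, somewhere later, by a letter adjacent to it in the diagram. Otherwise it would commute with all later letters, so it would equal $s_j$ and cancel the last letter. The word therefore has a subword that is a walk from $i$ to $j$. Such a walk contains the path from $i$ to $j$ as a subsequence, which gives 1. ∎

Let $\Pi(u)$ be the set of pairs $(i,j)$ satisfying Lemma 5. It increases with $u$ in Bruhat order. Define also
$$\mathrm{Ess}(w)=\{(i,j): w^{-1}\alpha_i-\alpha_j\text{ is a sum of inversions of }w\}.$$
Condition (c) says that $\mathrm{Ess}(w)\cap\Pi(w)=\emptyset$.

### Stars

**Lemma 6.** Let $N$ be a set of roots containing every root that is a sum of two of its elements. Suppose that $N$ and a root $\xi$ lie in a common open half-space. Let $\eta=\xi+\nu_1+\dots+\nu_r$ be a root, where $\nu_k\in N$ and $r$ is as small as possible. Then the $\nu_k$ are pairwise orthogonal, and
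$$(\xi,\nu_k)=-1,\qquad(\eta,\nu_k)=1,\qquad r=2-(\xi,\eta)\le3.$$

*Proof.* No two of $\xi,\nu_1,\dots,\nu_r$ are opposite. Minimality then gives $(\nu_k,\nu_l)\ge0$. Put $d=2-(\xi,\eta)$. We have
$$2d=|\eta-\xi|^2\ge2r,\qquad d=-\sum_k(\xi,\nu_k)\le r.$$
So equality holds in both, which gives the stated inner products. Finally, $\eta\ne-\xi$ gives $d\le3$. ∎

Fix $w$, and write $\xi\le'\eta$ for $w\xi\le w\eta$. The inversions are the roots $\delta$ with $\delta>0$ and $\delta<'0$.

A *star* of $w$ is a pair of roots $(\gamma,\gamma^*)$ such that $\gamma>0$, $\gamma^*>'0$, and $\gamma^*-\gamma$ is a sum of inversions. By Lemma 6, a shortest such expression has the form
$$\gamma^*=\gamma+\delta_1+\dots+\delta_r,\qquad r=2-(\gamma,\gamma^*)\le3,$$
where the inversions $\delta_k$ are pairwise orthogonal and $(\gamma,\delta_k)=-1$. We call the $\delta_k$ *leaves* and put $\tau=s_{\delta_1}\cdots s_{\delta_r}$. Then $\tau$ is an involution and $\tau\gamma=\gamma^*$.

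Exchanging the two positive systems $\Phi^+$ and $w^{-1}\Phi^+$ exchanges $\le$ with $\le'$ and negates the inversions. It turns the star above into the star $(\gamma^*,\gamma)$ with leaves $-\delta_k$. We call this symmetry *duality*.

**Lemma 7.** For every star $(\gamma,\gamma^*)$ there is $(i,j)\in\mathrm{Ess}(w)$ with $\alpha_j\le\gamma$ and $\alpha_i\le w\gamma^*$.

*Proof.* Suppose $\gamma$ is not simple, and write $\gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2$ positive roots. For each $k$, the numbers $(\gamma_1,\delta_k)$ and $(\gamma_2,\delta_k)$ are at least $-1$ and have sum $-1$. So both are nonpositive. Hence $\tau\gamma_h-\gamma_h$ is a sum of leaves, and $\tau\gamma_h>0$, for $h=1,2$. Also $\tau\gamma_1+\tau\gamma_2=\gamma^*$.

If both $\tau\gamma_h>'0$, then $(\gamma_1,\tau\gamma_1)$ is a star. Otherwise one of them, say $\tau\gamma_2$, is an inversion, and $(\gamma_1,\gamma^*)$ is a star. In both cases the first root has strictly decreased for $\le$, and the second has weakly decreased for $\le'$.

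The dual step applies if $w\gamma^*$ is not simple. After finitely many steps, both $\gamma$ and $w\gamma^*$ are simple. ∎

**Lemma 8.** Let $P$ be parabolic and $y\in wP$. If $\mathrm{Ess}(w_P)$ meets $\Pi(y_P)$, both computed in $P$, then $\mathrm{Ess}(w)$ meets $\Pi(y)$.

*Proof.* The hypothesis gives a star $(\gamma,\gamma^*)$ of $w_P$ and a root $\beta\in\Phi_P$ with $\gamma\le\beta$ and $w_P\gamma^*\le-y_P\beta$ in $\Phi_P$. Applying $w^P=y^P$, we see that $(\gamma,\gamma^*)$ is a star of $w$ and that $w\gamma^*\le-y\beta$. The pair supplied by Lemma 7 then lies in $\Pi(y)$, by Lemma 5. ∎

## 4. Condition (c) implies (a) and (d)

**Proposition 9.** If $v\not\le w$, then $\mathrm{Ess}(w)$ meets $\Pi(v)\cup\Pi(w)$.

*Proof.* We use induction on the rank; rank $0$ is vacuous. Let
$$Z=\{z\in W: z\not\le w,\ \Pi(z)\subseteq\Pi(v)\cup\Pi(w)\}.$$
This set contains $v$. Choose a minimal $z\in Z$. Every element strictly below $z$ is then below $w$.

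Suppose first that $z=s_j$. A reduced word $w^{-1}=s_{k_1}\cdots s_{k_l}$ does not use $s_j$, and
$$w^{-1}\alpha_j-\alpha_j=\sum_{h=1}^l-(\alpha_j,\alpha_{k_h})\,s_{k_1}\cdots s_{k_{h-1}}\alpha_{k_h}.$$
This is a sum of inversions of $w$. Thus $(j,j)\in\mathrm{Ess}(w)\cap\Pi(z)$, and we are done.

Now suppose $\ell(z)\ge2$. We claim that $zs\in Z$ for some simple reflection $s$.

*Case 1: $\Pi(z)\subseteq\Pi(w)$.* Then $w\ne e$. Let $s$ be a right descent of $w$. Since $[e,w]s=[e,w]$, we have $zs\not\le w$. A path element below $zs$ has the form $\pi$ or $\pi s$, where $\pi$ is the identity or a path element below $z$. Then $\pi\le w$, and so $\pi s\le w$. Hence $\Pi(zs)\subseteq\Pi(w)$.

*Case 2: $\Pi(z)\not\subseteq\Pi(w)$.* Some path element below $z$ is not below $w$. By minimality it equals $z$, so $z=s_{k_0}\cdots s_{k_m}$ with $m\ge1$. All these letters occur in a reduced word for $w$. If every $s_{k_h}$ preceded every $s_{k_{h+1}}$ in that word, for all $h<m$, we would have $z\le w$. So $s_{k_{h+1}}s_{k_h}\le w$ for some $h<m$.

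Take $s=s_{k_h}$. Then $zs>z$, so $zs\not\le w$. The only path element below $zs$ but not below $z$ is $s_{k_{h+1}}s_{k_h}$. Hence $zs\in Z$, and the claim is proved.

The elements $w^{-1}z$ and $w^{-1}zs$ cannot both have $M=V$, by (2). So some $y\in Z$ lies in $wP$ for a proper parabolic subgroup $P$. By (1), $y_P\not\le w_P$. By induction, $\mathrm{Ess}(w_P)$ meets $\Pi(y_P)\cup\Pi(w_P)$. By Lemma 8, $\mathrm{Ess}(w)$ meets $\Pi(y)\cup\Pi(w)$, which is contained in $\Pi(v)\cup\Pi(w)$. ∎

Assume (c). Proposition 9 shows that $\Pi(v)\subseteq\Pi(w)$ implies $v\le w$. Therefore
$$[e,w]=\bigcap_{(i,j)\notin\Pi(w)}W_{(i)}W_{(j)},$$
which is (d).

Next, let $u\le w$ and $u\in wP$. If $u_P\not\le w_P$, then Proposition 9 in $P$ and Lemma 8 show that $\mathrm{Ess}(w)$ meets $\Pi(u)\cup\Pi(w)=\Pi(w)$. This contradicts (c). So $u_P\le w_P$, and Lemma 4(i) gives (a).

## 5. Condition (b) implies (c)

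We use the following fact.

**(F)** *If $\Delta\subseteq\Phi$ has the Gram matrix of a simple system of type $A_m$ with $m\le5$, or $D_m$ with $4\le m\le6$, then $\Phi\cap\operatorname{span}\Delta$ is the root system generated by $\Delta$.*

Indeed, the lattice $\mathbb Z\Delta$ has determinant at most $6$. A strictly larger root lattice of the same rank would therefore be unimodular, and there is no unimodular root lattice of rank between $1$ and $7$. The roots of a simply laced root lattice are exactly its vectors of squared length $2$, so (F) follows.

An *obstruction* is a triple of roots $(\gamma,\gamma^*,\beta)$ such that $(\gamma,\gamma^*)$ is a star and
$$\gamma\le\beta,\qquad\gamma^*\le'-\beta.$$
Suppose (c) fails. For $(i,j)\in\mathrm{Ess}(w)\cap\Pi(w)$, Lemma 5 gives an obstruction $(\alpha_j,w^{-1}\alpha_i,\beta)$. We shall find one of the eleven patterns in $w$.

For any obstruction, choose shortest expressions
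$$\gamma^*=\gamma+\sum_{k=1}^r\delta_k,\qquad
\beta=\gamma+\sum_{i=1}^p a_i,\qquad
-\beta=\gamma^*+\sum_{j=1}^q b_j,$$
with inversions $\delta_k$ and roots $a_i>0$, $b_j>'0$. Lemma 6 applies to all three. Each of the three families is orthogonal, and
$$(\gamma,a_i)=(\gamma^*,b_j)=-1,\qquad(\beta,a_i)=(-\beta,b_j)=1.$$
The numbers
$$r=2-(\gamma,\gamma^*),\qquad p=2-(\beta,\gamma),\qquad q=2+(\beta,\gamma^*)$$
are at most $3$.

Choose an obstruction for which $(r,\ p+q,\ |p-q|)$ is lexicographically minimal. Duality replaces it by $(\gamma^*,\gamma,-\beta)$, exchanges the $a_i$ with the $b_j$, and preserves minimality. So each statement below has a dual. Steps 1–4 hold for every choice of shortest expressions.

### Step 1. How leaves meet the $a_i$

For every $k$,
$$\gamma+\delta_k\not\le\beta,\tag{4}$$
since otherwise $(\gamma+\delta_k,\gamma^*,\beta)$ would be an obstruction with smaller $r$. Also $(\beta,\delta_k)\ge0$. Otherwise $\beta+\delta_k$ would be a root, and $(\gamma+\delta_k,\gamma^*,\beta+\delta_k)$ would be an obstruction with smaller $r$.

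Next, $(a_i,\delta_k)\in\{0,1\}$. The value $2$ contradicts (4), and the value $-2$ contradicts positivity. The value $-1$ would give $|\gamma+a_i+\delta_k|^2=0$, again contradicting positivity.

Say that $\delta_k$ is *attached* to $a_i$ if $(a_i,\delta_k)=1$. In that case $\delta_k-a_i$ is a root, and (4) gives
$$\delta_k-a_i>0.\tag{5}$$
Each $\delta_k$ is attached to exactly $1+(\beta,\delta_k)\ge1$ of the $a_i$.

### Step 2. Tight roots

Call $a_i$ *tight* if $\tau(\gamma+a_i)<'0$. Dually, call $b_j$ tight if $\tau(\gamma^*+b_j)<0$. We claim that $a_i$ is tight whenever a leaf is attached to it.

Suppose a leaf is attached to $a_i$. The root
$$\zeta=-\tau a_i=\sum_{\delta_k\text{ attached to }a_i}\delta_k\;-\;a_i$$
is positive by (5), and
$$\gamma^*=(\gamma+a_i)+\zeta+\sum_{\delta_k\text{ not attached to }a_i}\delta_k.$$
If $\zeta$ were an inversion, $(\gamma+a_i,\gamma^*,\beta)$ would be an obstruction with no larger $r$, smaller $p$ and the same $q$. Hence $\zeta>'0$.

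If $a_i$ were not tight, then $\gamma^*-\zeta=\tau(\gamma+a_i)>'0$. The triple $(\gamma+a_i,\gamma^*-\zeta,\beta)$ would then be an obstruction with smaller $r$. This proves the claim.

### Step 3. The root $\beta$ is orthogonal to all leaves

Let $T\subseteq\{1,\dots,p\}$ contain every $i$ for which $a_i$ has an attached leaf. The root $\beta_T=\gamma+\sum_{i\in T}a_i$ satisfies $(\beta_T,\delta_k)=(\beta,\delta_k)$ for all $k$. Expanding $\tau\beta_T$ gives
$$-\beta_T=(|T|-1)\gamma^*-\sum_{i\in T}\tau(\gamma+a_i)-\sum_k(\beta,\delta_k)\delta_k.\tag{6}$$

Suppose $(\beta,\delta_k)>0$ for some $k$. Let $T$ consist of exactly those $i$ for which $a_i$ has an attached leaf. Then $|T|\ge2$ by Step 1, and these $a_i$ are tight by Step 2. So (6) gives $\gamma^*-\delta_k\le'-\beta_T$. Thus $(\gamma,\gamma^*-\delta_k,\beta_T)$ is an obstruction with smaller $r$, a contradiction.

Therefore $\beta$ is orthogonal to every leaf, and each leaf is attached to exactly one $a_i$. Moreover $(\beta,\gamma)=(\beta,\gamma^*)$, so $p+q=4$.

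### Step 4. We have $p=q=2$

Otherwise, by duality, we may assume $p=3$ and $q=1$. Then $(\beta,\gamma)=(\beta,\gamma^*)=-1$.

Consider an $a_i$ with no attached leaf. If $a_i>'0$, then $(\gamma,\gamma^*,\beta-a_i)$ is an obstruction. If $a_i<'0$ and $a_i$ is not tight, then $(\gamma+a_i,\gamma^*+a_i,\beta)$ is an obstruction. Both have the same $r$ and have $p=q=2$, contradicting minimality. Together with Step 2, this shows that all three $a_i$ are tight.

If $r=3$, then $\gamma+\gamma^*$ is a positive root whose product with the positive root $\beta$ is $-2$. This is impossible. So $r\le2$, and some $a_i$, say $a_3$, has no attached leaf. Equation (6) with $T=\{1,2\}$ now shows that $(\gamma,\gamma^*,\beta-a_3)$ is an obstruction. It has the same $r$ and has $p=q=2$, a contradiction.

Thus $p=q=2$, and $\beta$ is orthogonal to $\gamma$, to $\gamma^*$ and to all leaves.

### Step 5. Two tight roots give Family I

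Suppose $a_1$ and $a_2$ are both tight. By (6) we may choose
$$b_1=-\tau(\gamma+a_2),\qquad b_2=-\tau(\gamma+a_1).$$
The involution $g=s_\beta\tau=\tau s_\beta$ satisfies
$$g\gamma=\gamma^*,\qquad ga_i=b_i,\qquad g\delta_k=-\delta_k.$$
If $\delta_k$ is attached to $a_i$, put $\nu_k=\delta_k-a_i$. This root is positive by (5). Since $(-\delta_k,b_i)=1$, the dual of (5) gives $g\nu_k=-\delta_k-b_i>'0$.

The positive roots $\Delta=\{a_1,\gamma,a_2,\nu_1,\dots,\nu_r\}$ have pairwise nonpositive inner products, so they are linearly independent. Their Dynkin diagram is the path $a_1,\gamma,a_2$, with each $\nu_k$ joined only to the corresponding $a_i$. Since the diagram has finite type, the numbers of $\nu_k$ at the two ends are, up to order,
$$(0,0),\quad(1,0),\quad(1,1),\quad(2,0),\quad(2,1).$$
The types are $A_3$, $A_4$, $A_5$, $D_5$, $D_6$ respectively.

By (F), $\Delta$ is the simple system of a parabolic subgroup $P$. We have $g\in P$, and all roots of $g\Delta$ are $>'0$. So $w_Pg$ keeps $\Delta$ positive, and $w_P=g$.

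To identify $g$, choose coordinates with
$$a_1=\varepsilon_3-\varepsilon_2,\qquad\gamma=\varepsilon_4-\varepsilon_3,\qquad a_2=\varepsilon_5-\varepsilon_4,\qquad\beta=\varepsilon_5-\varepsilon_2.\tag{7}$$
The set of leaves attached to $a_1$ is $\emptyset$, $\{\varepsilon_3-\varepsilon_1\}$ or $\{\varepsilon_3\pm\varepsilon_1\}$. The set attached to $a_2$ is $\emptyset$ or $\{\varepsilon_6-\varepsilon_4\}$. Omitting unused coordinates, $g=s_\beta\tau$ is respectively
$$4231,\quad35142,\quad351624,\quad\bar15\bar342,\quad\bar15\bar3624.$$

If instead $b_1$ and $b_2$ are both tight, the dual of (6) lets us choose $a_i=-\tau(\gamma^*+b_i)$. Then $\tau(\gamma+a_i)=-b_i<'0$, so we are in the case just treated.

### Step 6. The remaining case gives Family II

We may now assume that $a_2$ and $b_2$ are not tight. By Step 2 and its dual, both are orthogonal to every leaf. Hence
$$\gamma^*+a_2>'0,\qquad\gamma+b_2>0.\tag{8}$$
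We have $(\gamma,a_2)=(\gamma,b_2)=-1$, while $(\beta,a_2)=1$ and $(\beta,b_2)=-1$. In particular, $b_2\ne\pm a_2$.

If $(a_2,b_2)=-1$, then $|\gamma+a_2+b_2|^2=0$, so $\gamma+b_2=-a_2$. If $(a_2,b_2)=1$, then $|\beta-a_2+b_2|^2=0$, so $\gamma+b_2=-a_1$. Both contradict (8). Thus $(a_2,b_2)=0$. Since $a_1=\beta-\gamma-a_2$, also $(a_1,b_2)=0$.

If $r\ge2$, then $2\gamma+a_2+b_2+\delta_1+\delta_2$ has squared length $0$. By (8) it is a nonempty sum of positive roots, a contradiction. So $r\le1$.

The roots $a_2,b_2,\gamma,a_1$, together with $\delta_1-a_1$ when $r=1$, therefore have the Gram matrix of a simple system of type $D_{4+r}$. By (F) they generate the root system of a parabolic subgroup $P$. Choose coordinates with
$$a_2=\varepsilon_2-\varepsilon_1,\quad b_2=\varepsilon_2+\varepsilon_1,\quad\gamma=\varepsilon_3-\varepsilon_2,\quad a_1=\varepsilon_4-\varepsilon_3,$$
and with $\delta_1=\varepsilon_5-\varepsilon_3$ when $r=1$. Put $m=3+2r$. Then $\gamma^*=\varepsilon_m-\varepsilon_2$ and $b_1=-\varepsilon_4-\varepsilon_m$.

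Let $\mathrm{ht}$ be the linear height function of $\Phi$. Put $x_i=\mathrm{ht}(\varepsilon_i)$ and $y_i=\mathrm{ht}(w\varepsilon_i)$. The roots $a_2,\gamma,\gamma+b_2,a_1$ are $>0$, and the roots $b_2,\gamma^*,\gamma^*+a_2,b_1$ are $>'0$. Hence
$$|x_1|,|x_2|<x_3<x_4,\qquad |y_1|,|y_2|<y_m<-y_4.$$
When $r=1$, (5) and its dual also give $x_4<x_5$ and $-y_4<y_3$.

An even signed permutation of $\varepsilon_1,\varepsilon_2$ preserves these inequalities and lets us assume $|x_1|<x_2$. The positive system of $P$ is then the standard one. So $|w_P(i)|$ is the rank of $|y_i|$ among the $|y_j|$, and $w_P(i)$ has the sign of $y_i$ unless that rank is $1$. Thus
$$w_P=c\,d\,3\,\bar4\quad(r=0),\qquad w_P=c\,d\,5\,\bar4\,3\quad(r=1),$$
where $cd$ is one of $\bar12$, $1\bar2$, $2\bar1$, $\bar21$. The last two choices are exchanged by a diagram automorphism. Hence $w$ contains a pattern of Family II. This proves that (b) implies (c).

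## 6. Completion of the proof of Theorem 1

### (a) implies (b)

By Lemma 4(ii) and (iii), it suffices to find, for each listed pattern $g$, an element $u\le g$ such that $M=M(g^{-1}u)$ is not spanned by inversions of $g$.

*Family I.* Write $g=s_\beta\tau$ in the coordinates (7), and take $u=s_\gamma$. Then $u\le g$, since $\gamma$ is simple and occurs in the inversion $\beta$. The space $M$ has basis $\beta,\gamma,\delta_1,\dots,\delta_r$.

The only roots in $M$ that involve $\varepsilon_2$ or $\varepsilon_5$ are $\pm\beta$. By (F), the other roots in $M$ form the system with simple roots $\gamma,\delta_1,\dots,\delta_r$. On this system $g$ acts as $\tau$, a product of commuting simple reflections, whose inversions are just the $\delta_k$. So the inversions of $g$ in $M$ are $\beta,\delta_1,\dots,\delta_r$. They do not span $M$.

*Family II.* For $g=cd3\bar4$, take $u=\bar c3d4$. We have
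$$cd3\bar4>cd\bar43>c\bar4d3>\bar4cd3>\bar c4d3>\bar c3d4,$$
since each step is right multiplication by the reflection in an inversion. Here $M=\langle\varepsilon_1,\varepsilon_4,\varepsilon_3-\varepsilon_2\rangle$. The only inversions of $g$ in $M$ are $\varepsilon_4\pm\varepsilon_1$.

For $g=cd5\bar43$, take $u=\bar c3d45$. Then $g>cd3\bar45>u$, and
$$M=\langle\varepsilon_1,\ \varepsilon_4,\ \varepsilon_3-\varepsilon_2,\ \varepsilon_5-\varepsilon_3\rangle.$$
The only inversions of $g$ in $M$ are $\varepsilon_4\pm\varepsilon_1$ and $\varepsilon_5-\varepsilon_3$. In both cases the inversions fail to span $M$.

### (d) implies (c)

Assume (d), and suppose (c) fails. For a star $(\gamma,\gamma^*)$, let $I$ and $J$ be the supports of $w\gamma^*$ and $\gamma$. Since (c) fails, some star has $I\times J\subseteq\Pi(w)$. Choose such a star with $r$ minimal.

Let $I_k$ and $J_k$ be the supports of $w\delta_k$ and $\delta_k$. By Lemma 5, $I_k\times J_k\subseteq\Pi(w)$. No $I_k$ contains $I$, since the star $(\gamma+\delta_k,\gamma^*)$ would then contradict minimality. Likewise no $J_k$ contains $J$, by considering $(\gamma,\gamma^*-\delta_k)$.

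Put $v=w\tau s_\gamma$. By (3),
$$m_{ij}(v)=m_{ij}(w)-\sum_k(\omega_i,-w\delta_k)(\omega_j,\delta_k)+(\omega_i,w\gamma^*)(\omega_j,\gamma).$$
Hence $\Pi(v)\subseteq\Pi(w)\cup(I\times J)=\Pi(w)$, and (d) gives $v\le w$. So $m_{ij}(v)\le m_{ij}(w)$ for all $i,j$. The displayed formula then forces
$$I\times J\subseteq\bigcup_k I_k\times J_k.$$
Since no $I_k$ contains $I$, each $j\in J$ lies in at least two of the $J_k$. Since no $J_k$ contains $J$, it follows that $r=3$.

Now $\gamma+\gamma^*=2\gamma+\delta_1+\delta_2+\delta_3$ is a root, and its coefficient at each $j\in J$ is at least $4$. In types $D$ and $E$, the branch node has a neighbour whose coefficient in the highest root is at most $3$. So the connected set $J$ cannot contain all three neighbours of a branch node, and $J$ is a path.

Each endpoint of $J$ lies in at least two of $J_1,J_2,J_3$. So some $J_k$ contains both endpoints. Being connected, it contains $J$. This contradiction completes the proof of Theorem 1. ∎

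## 7. Proof of Theorem 2

Necessity is Lemma 4(ii). For sufficiency, note that $\mathrm{re}$ and $\mathrm{br}$ are multiplicative over direct products, so we may assume $W$ is irreducible. Let $w$ be non-Hultman.

- In types $A$, $D$, $E$, Theorem 1 gives a non-Hultman pattern of rank at most $6$.
- In type $B$, the main theorem of [W] gives a non-Hultman pattern of one of the types $A_3,A_4,A_5,B_3,B_4,B_5$.
- All other irreducible finite Coxeter groups have rank at most $4$, and we take $P=W$.

Every element of a dihedral group is Hultman, since $\mathrm{re}(w)=\mathrm{br}(w)=2\ell(w)$ for $w\ne e$. There are only finitely many other irreducible finite Coxeter groups of rank at most $6$. Their non-Hultman elements form the required finite list.

For sharpness, consider the non-Hultman element $g=\bar15\bar3624$ of $D_6$. Its eight inversions span $\mathbb R^6$. They are exactly the roots in parentheses in the two relations
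$$(\varepsilon_5-\varepsilon_2)+(\varepsilon_6-\varepsilon_4)=(\varepsilon_6-\varepsilon_2)+(\varepsilon_5-\varepsilon_4),$$
$$(\varepsilon_3-\varepsilon_1)+(\varepsilon_3+\varepsilon_1)+(\varepsilon_5-\varepsilon_2)=(\varepsilon_3-\varepsilon_2)+(\varepsilon_5+\varepsilon_3).$$
The space of linear relations among the inversions is two-dimensional, and every inversion occurs in a relation. So a proper subset of the inversions has at most a one-dimensional space of relations.

Each of the eleven patterns has length at least its rank plus $2$, so its inversions satisfy at least two independent relations. Hence, for every proper parabolic subgroup $P$, the element $g_P$ avoids all eleven patterns. By Theorem 1, every such $g_P$ is Hultman. So rank $6$ is needed. ∎

## 8. Proof of Theorem 3

We use two known results.

- The poset $[e,w]$ determines, up to isomorphism, the directed Bruhat graph induced on it [D, Proposition 3.3].
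- For any $u,u'\in W$, there is an element with directed paths to $u$ and to $u'$ whose lengths sum to $\dim M(u^{-1}u')$ [H, Lemma 3.3].

By the second result, undirected distance in the Bruhat graph on $[e,w]$ is
$$d(u,u')=\dim M(u^{-1}u').$$
The vertex $w$ is the unique sink of this graph. Its neighbours are the elements $ws_\delta$, where $\delta$ is an inversion of $w$. For $u\le w$, let $F(u)$ be the set of neighbours of $w$ that are closer to $u$ than $w$ is. By (2), $F(u)$ corresponds to the set of inversions lying in $M(u^{-1}w)$. It is therefore a flat of the matroid of inversions.

Every flat arises in this way. Choose a basis of the flat, and delete the corresponding letters from a reduced word for $w$. This gives $u\le w$ such that $u^{-1}w$ is the product, in some order, of the reflections in that basis. By Carter's theorem, $M(u^{-1}w)$ is the span of the flat.

The intersection lattice is therefore isomorphic to $\{F(u):u\le w\}$, ordered by inclusion. This family is defined by the directed graph alone, so it is determined by the poset $[e,w]$. ∎
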